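\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\der}{\partial}
\newcommand{\om}{\Omega}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\begin{document}

\title[Stable determination of a triangular mesh]{H\"older stable determination of a triangular mesh from the Dirichlet to Neumann map without geometric a priori information}
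\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a planar conductivity made of $N$ unknown triangles depends H\"older continuously on its Dirichlet to Neumann map. The constant and the exponent depend only on $N$, the domain and the ellipticity bounds. No assumption is made on angles, sizes, mutual distances or jumps. For triangles in a fixed compact convex subset, a fixed finite number of local measurements is enough. For nondegenerate meshes we obtain Lipschitz stability with a constant that grows only polynomially as the mesh degenerates. We apply these results to shape optimization.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the recovery of the coefficient in the boundary value problem
\begin{equation}\label{conductivity}
\left\{\begin{array}{rcl}
\dive(\sigma\nabla u)&=&0\mbox{ in }\om\subset\RR^2,\\
u&=&f\mbox{ on }\der\om,
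\end{array}\right.
\end{equation}
from the Dirichlet to Neumann map $\Lambda_\sigma$, when
\begin{equation}\label{class}
\sigma=1+\sum_{j=1}^Nc_j\chi_{T_j}
\end{equation}
with unknown triangles $T_j$ and unknown constants $c_j$. We prove that
\begin{equation}\label{holder}
\|\sigma_1-\sigma_2\|_{L^1(\om)}\leq C\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_*^\alpha,
\end{equation}
where $C$ and $\alpha>0$ depend only on $\om$, $N$ and the ellipticity bounds. The triangles may be arbitrarily small or thin, they may touch or overlap, and the jumps may be arbitrarily weak. The two meshes need not have the same combinatorics. In this generality Lipschitz stability is false: necessarily $\alpha\le 2/(N+2)$.

The recovery of an unknown triangular mesh is the problem that led Beretta, Francini and Vessella \cite{BFV1} to compute the derivative of $\Lambda_\sigma$ with respect to the vertices of an inclusion, following the treatment of the Helmholtz equation in \cite{BdHFV}. Their formula was extended to partitions in \cite{BFV2} and used for reconstructions in \cite{BMPS}. Lipschitz stability has since been proved for polygonal inclusions \cite{BF}, \cite{BFV3}, also with unknown conductivity \cite{D} or from two measurements \cite{Han}, and for polyhedral inclusions \cite{ABFV}; see also \cite{AAS}. For a known partition it goes back to \cite{AV}, and versions with finitely many measurements are in \cite{AS}, \cite{Har}.

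All these estimates require lower bounds on angles, lengths, distances or contrast, or a compact set of nondegenerate parameters. Such bounds are rarely available, and an algorithm that moves vertices does not preserve them. Uniqueness does not need them (see \cite{KV}, \cite{AP} and, for one generic current, \cite{G} and the work of Harrach discussed there). However, the best stability estimate known to us on the whole class \eqref{class} is the logarithmic one of \cite{CFR}. That is the type of modulus that cannot be improved for general conductivities \cite{A}, \cite{Ma}.

The result closest in form to \eqref{holder} is due to C\^arstea \cite{Ca}. He derives H\"older stability and finite determinacy from the \L ojasiewicz inequality, on compact subsets of an open parameter set where the forward map is analytic. Estimate \eqref{holder} holds up to the boundary of the parameter set, where cells collapse and analyticity is no longer available. Its linear counterpart is the recovery of nearly colliding point sources \cite{BGY}.

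We prove two further results by the same method. First, finitely many local measurements control the whole operator $\Lambda_{\sigma_1}-\Lambda_{\sigma_2}$ linearly, again without nondegeneracy assumptions. Second, for unknown triangulations whose areas and jumps are at least $h$, Lipschitz stability holds with constant $h^{-M}$. The proofs are by contradiction. They give no values for $\alpha$, $M$ or the number of measurements, and they are restricted to two dimensions.

The difficulty is that a mesh can degenerate at several unrelated scales, and that the effects of different cells can cancel to high order. We write the difference of the data as a sum of edge terms and vertex terms, which we call a local form. Cauchy's theorem on a cell produces local forms that vanish identically, and we show that this is the only cancellation of infinite order. To do so we collapse the smallest scale. This gives a local form of higher order on a simpler mesh, at the price of a power of that scale. After finitely many steps the mesh is nondegenerate, and the singular solutions of \cite{I}, \cite{AV} can be used.

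The other tools are Runge approximation \cite{L}, made quantitative by quasiconformal maps as in the planar Cauchy problem \cite{ARRV}, and a weighted estimate in the spirit of Kondrat'ev \cite{Ko}. We also need an analytic version, for straight interfaces, of the estimates of \cite{LV} that do not depend on the distance between interfaces. The language of moderate and negligible quantities is that of asymptotic fields \cite{LR}.

In Section \ref{section1} we state the results. Section \ref{section2} contains the estimates for the direct problem. In Section \ref{section3} we introduce local forms, prove a lower bound for them and deduce the theorems. Section \ref{section4} is devoted to shape optimization.

\section{Notations, assumptions and main results}\label{section1}
\begin{center}
\textit{Main Assumptions}
\end{center}
Let $\om\subset\RR^2$ be a bounded Lipschitz domain, $N\ge1$ and $0<\lambda<1$. We denote by $\cS_N$ the set of all functions \eqref{class}, with triangles $T_j\subset\overline\om$ and $c_j\in\RR$, such that
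\begin{equation}\label{ellipticity}
\lambda\le\sigma\le\lambda^{-1}\quad\mbox{a.e.}
\end{equation}
If $u$ solves \eqref{conductivity}, we set $\Lambda_\sigma f=\sigma\der_\nu u|_{\der\om}$. We write $\|\cdot\|_*$ for the norm in $\mathcal L(H^{1/2}(\der\om),H^{-1/2}(\der\om))$. We recall Alessandrini's identity
\begin{equation}\label{aless}
\langle(\Lambda_{\sigma_1}-\Lambda_{\sigma_2})u,v\rangle=\int_\om(\sigma_1-\sigma_2)\nabla u\cdot\nabla v,
\end{equation}
where $u$ and $v$ are solutions for $\sigma_1$ and $\sigma_2$ respectively.

\begin{teo}\label{MainResult}
There are $C>0$ and $\alpha\in(0,1)$, depending only on $\om$, $N$ and $\lambda$, such that \eqref{holder} holds for all $\sigma_1,\sigma_2\in\cS_N$.
\end{teo}

Let $K\subset\om$ be compact and convex, and let $\Gamma\subset\der\om$ be nonempty and relatively open. Let $f_1,f_2,\dots\in H^{1/2}(\der\om)$ be any sequence whose closed span contains all functions with support in $\Gamma$. The $f_i$ may themselves be supported in $\Gamma$.

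\begin{teo}\label{finite}
There are $m$ and $C$, depending only on $\om$, $N$, $\lambda$, $K$ and $(f_i)$, such that
\[
\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_*\le C\max_{i,j\le m}|\langle(\Lambda_{\sigma_1}-\Lambda_{\sigma_2})f_i,f_j\rangle|
\]
for all $\sigma_1,\sigma_2\in\cS_N$ that coincide outside $K$.
\end{teo}

If $\om$ is a polygon and $0<h\le1/2$, let $\cS_N(h)$ be the set of $\sigma$ satisfying \eqref{ellipticity} with the following property. There is a conforming triangulation of $\om$, depending on $\sigma$, with at most $N$ triangles, each of area at least $h$. The function $\sigma$ is constant on each triangle, and its values on triangles with a common side differ by at least $h$.

\begin{teo}\label{lipschitz}
Let $\om$ be a polygon. There is $M$, depending only on $\om$, $N$ and $\lambda$, such that for all $0<h\le1/2$ and $\sigma_1,\sigma_2\in\cS_N(h)$
\[
\|\sigma_1-\sigma_2\|_{L^1(\om)}\le h^{-M}\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_* .
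\]
\end{teo}

\begin{rem}
In Theorem \ref{MainResult} one must have $\alpha\le2/q$ with $q=N+2$, even for one convex inclusion of known conductivity. Assume that $\om$ contains the unit disc. Let $\sigma_1$ correspond to a regular $q$-gon inscribed in the circle $|z|=\rho\le1/2$, and $\sigma_2$ to its rotation by $\pi/q$. Then $\|\sigma_1-\sigma_2\|_{L^1}=c\rho^2$.

On the unit disc consider the entries $\langle\Lambda e^{ij\theta},e^{il\theta}\rangle$ of the two maps, with the bilinear pairing. By symmetry they vanish unless $q$ divides $j+l$, and they agree if $j+l=0$. So they differ only if $|j|+|l|\ge q$. By \eqref{aless} and the energy estimate, the difference is at most $C|jl|^{1/2}\rho^{|j|+|l|}$. Hence the two maps differ by $O(\rho^q)$ on the disc and, by \eqref{aless} again, on $\om$.
\end{rem}

\section{Preliminary results}\label{section2}
We identify $\RR^2$ with $\CC$, write $B_R=B(0,R)$ and denote by $J$ the rotation by $\pi/2$. Conductivities are now defined on $\RR^2$ and satisfy \eqref{ellipticity}.

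A \emph{$\sigma$-pair} in an open set $O$ is a map $U=(u,\tilde u)\in H^1_{loc}(O;\RR^2)$ with
\[
\nabla\tilde u=\sigma J\nabla u .
\]
Then $\dive(\sigma\nabla u)=\dive(\sigma^{-1}\nabla\tilde u)=0$. In a simply connected set every solution $u$ is the first component of a pair. We write $\|U\|_O=\sup_O|U|$. The map $u+i\tilde u$ is quasiregular, so it is a holomorphic function composed with a quasiconformal homeomorphism of the plane \cite[Section 5.5]{AIM}. In particular unique continuation holds.

If $\sigma^n\to\sigma$ in $L^1_{loc}(O)$, the estimates of Caccioppoli and De Giorgi give two facts.
\begin{itemize}
\item[(C1)] A bounded sequence of $\sigma^n$-pairs in $O$ is precompact for locally uniform convergence, and its limits are $\sigma$-pairs.
\item[(C2)] If $O'\Subset O$ is convex, every $\sigma$-pair in $O$ is a uniform limit on $O'$ of $\sigma^n$-pairs. (Solve Dirichlet problems in a slightly larger convex set.)
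\end{itemize}

Given $\sigma_1$ and $\sigma_2$, a \emph{form on $O$} is a bounded bilinear form $\beta(U,V)$, where $U=(u,\tilde u)$ is a bounded $\sigma_1$-pair and $V=(v,\tilde v)$ is a bounded $\sigma_2$-pair in $O$. Its norm is $\|\beta\|_O$, and $\|\beta\|_{p,t}$ stands for $\|\beta\|_{B(p,t)}$. By restriction $\beta$ is also a form on every larger set, and its norm decreases when the set increases.

\begin{prop}\label{runge}
Let $\sigma$ be measurable.

{\rm(i)} Let $\Sigma$ be a compact subset of a disc $B$, with connected complement. Every pair defined near $\Sigma$ is, on a neighborhood of $\Sigma$, a uniform limit of bounded pairs in $B$.

{\rm(ii)} For every $\theta>0$ there is $D=D(\theta,\lambda)$ with the following property. If $R\ge2$ and $U$ is a pair with $\|U\|_{B_2}\le1$, there is a pair $U'$ in $B_R$ such that $\|U-U'\|_{B_1}\le\theta$ and $\|U'\|_{B_R}\le R^D$.
\end{prop}
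\begin{proof}
(i) Let $\Sigma'\subset B$ be a compact neighborhood of $\Sigma$, with connected complement, near which the given pair $U$ is defined. It is enough to approximate in $L^2(\Sigma')$. Let $g\in L^2(\Sigma';\RR^2)$ be orthogonal to all bounded pairs in $B$. In particular $\int g=0$.

By the Lax--Milgram lemma, $LY=\nabla\tilde y-\sigma J\nabla y$ is an isomorphism from the maps $Y=(y,\tilde y)$ with gradient in $L^2(\RR^2)$, modulo constants, onto $L^2(\RR^2;\RR^2)$. So there is $\Psi\in L^2$ with $\int g\cdot Y=\int\Psi\cdot LY$ for all $Y$. Taking $LY$ supported outside $\overline B$ gives $\Psi=0$ there. Taking $Y$ supported outside $\Sigma'$ shows that there $\Psi=J\nabla\psi$ locally, with $\dive(\sigma\nabla\psi)=0$. By unique continuation $\Psi=0$ outside $\Sigma'$. Taking $Y=U$ near $\Sigma'$ we get $\int g\cdot U=0$.

(ii) Let $g\in L^2(B_{1.2};\RR^2)$ have norm one, and let $\omega$ be the supremum of $\int g\cdot\nabla u'$ over the pairs with $\|U'\|_{B_R}\le1$. Let $w$ be the finite energy solution of $\dive(\sigma\nabla w)=\dive g$ in $\RR^2$. Since $\sigma\nabla w-g$ is divergence free, $w$ is part of a pair outside $\overline B_{1.2}$. Put $F=w+i\tilde w$. After inversion the point at infinity is removable, and we normalize $F(\infty)=0$.

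Let $g'$ have norm one and support outside $B_{2R}$, and let $w'$ be the corresponding solution. The pair of $w'$ has oscillation at most $C$ in $B_R$, so
\[
\int g'\cdot\nabla w=\int g\cdot\nabla w'\le C\omega .
\]
Thus $\|\nabla F\|_{L^2(|z|>2R)}\le C\omega$. It follows that $|F|\le C\omega$ for $|z|\ge3R$, while $|F|\le C$ for $|z|\ge1.3$.

Write $F=H\circ\chi$ with $H$ holomorphic and $\chi$ quasiconformal. The two constants theorem gives $|F|\le C\omega^{\phi}$ for $1.3<|z|<3R$, where $\phi$ is the pullback by $\chi$ of the harmonic measure of the outer boundary. The function $\phi$ solves a uniformly elliptic equation in divergence form, with boundary values $0$ and $1$. Its flux equals its energy, which is at least $c/\log R$. By Caccioppoli's inequality the flux is at most $C\sup\phi$, where the supremum is over $1.4\le|z|\le1.9$. By Harnack's inequality, $\phi\ge c/\log R$ on this annulus.

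Let $\zeta\in C_c^\infty(B_{1.8})$ be equal to one on $B_{1.5}$. If $\omega\le1$, then
\[
\int g\cdot\nabla u=\int\sigma(u\nabla w-w\nabla u)\cdot\nabla\zeta\le C\omega^{c/\log R},
\]
and in any case the left side is at most $C$. Distinguishing the cases $\omega\le R^{-D/2}$ and $\omega>R^{-D/2}$, we obtain $\int g\cdot\nabla u\le\theta+R^D\omega$ for $D$ large. By the Hahn--Banach theorem, $\nabla u$ has distance at most $\theta$ in $L^2(B_{1.2})$ from the convex set $\{\nabla u':\|U'\|_{B_R}\le R^D\}$. We add a constant to $U'$, use local boundedness, and rename $\theta$ and $D$.
\end{proof}

\begin{coro}\label{outward}
If $A\ge1$ and $\|\beta\|_{p,\rho}\le A\|\beta\|_{p,2\rho}$, then $\|\beta\|_{p,R\rho}\ge R^{-D}\|\beta\|_{p,2\rho}$ for all $R\ge2$, with $D=D(A,\lambda)$.
\end{coro}
\begin{proof}
Take $U,V$ of norm one in $B(p,2\rho)$ with $\beta(U,V)\ge\frac34\|\beta\|_{p,2\rho}$, and approximate them by Proposition \ref{runge}(ii) with $\theta=1/(12A)$.
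\end{proof}

A finite family of lines divides the plane into open convex \emph{cells}. The intersection points are its \emph{vertices}, and they divide the lines into \emph{edges}. If $\sigma$ is constant on the cells and $U$ is a pair, then
\[
F_\Delta=u+i\tilde u/\sigma(\Delta)
\]
is holomorphic in the cell $\Delta$. It extends to a distance that does not depend on how thin the cells are.

\begin{prop}\label{extension}
Let $z_0\in\overline\Delta$, assume that $B(z_0,\rho)$ contains no vertex, and let $U$ be a bounded pair in this disc. Then $F_\Delta$ extends holomorphically to $B(z_0,c\rho)$, where it is bounded by $C\|U\|_{B(z_0,\rho)}$. The constants depend only on $\lambda$.
\end{prop}
\begin{proof}
It suffices to consider $z_0\in\der\Delta$. We may assume that $z_0=0$, $\rho=1$, $\|U\|_{B_1}=1$, and that the line through $0$ is the real axis. The lines that meet $B_{1/10}$ are graphs $y=a_j+b_jx$ with $|b_j|\le1$, and they do not meet for $|x|\le1/2$. Hence $|b_i-b_j|\le2|a_i-a_j|$. Choose a $2$-Lipschitz function $b$ with $|b|\le1$ and $b(a_j)=b_j$.

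The map $\Theta(x,y)=(x,y+xb(y))$ is bi-Lipschitz for $|x|\le1/4$ and sends the lines $y=a_j$ to the given ones. In a fixed disc $B_{c_0}$, the function $w=u\circ\Theta$ solves a uniformly elliptic equation whose coefficients are measurable in $y$, and bounded and holomorphic in $x$ for $|x|<1/4$.

We use the parameter trick of \cite{An}. Let $\zeta\in C_c^\infty(B_{c_0})$ be one on $B_{c_0/2}$. For small real $\theta$, the function $w_\theta=w(x+\theta\zeta,y)$ has the boundary values of $w$. It solves an equation whose coefficients extend holomorphically to $|\theta|<c$, with values in $L^\infty$, and remain coercive. So $\theta\mapsto w_\theta\in H^1$ has a bounded holomorphic extension, and
\[
\|\der_x^kw\|_{H^1(B_{c_0/2})}\le C^{k+1}k!.
\]
The same holds for $\tilde u$. Thus the trace of $F_\Delta$ on the real axis has a bounded holomorphic extension to a fixed disc. This extension agrees with $F_\Delta$ in $\Delta$, because the two have the same boundary values on a segment.
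\end{proof}

From now on all objects depend on an index $n\in\mathbb N$, which we omit. To avoid repeated extraction of subsequences we fix a nonprincipal ultrafilter on $\mathbb N$. Limits are taken along it, and a relation is said to hold if it holds on a set of indices in the ultrafilter. A \emph{constant} is a number independent of $n$. Families of lines always have bounded cardinality, so their vertices, edges and cells can be labeled independently of $n$.

\begin{prop}\label{conic}
Let $\sigma_1,\sigma_2$ be constant on the cells of a family of lines. Let $0<t_1<r\le1$, and assume that every line meeting $B(p,4r)$ has distance $o(t_1)$ from $p$. For $t_1\le t\le r$ let $\beta_t$ be a form on $B(p,2t)$. Assume that, for some $\eta>0$ and a constant $k$,
\[
\|\beta_r\|_{p,2r}\le\eta,\qquad\|\beta_t-\beta_{t'}\|_{p,2t}\le\eta\,(t')^{-k}\quad(t_1\le t'\le t\le r).
\]
Then for every constant $D>k$ outside a countable set there is a constant $C$ with
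\[
\sup_{t_1\le t\le r}t^D\|\beta_t\|_{p,2t}\le C\left(\eta+t_1^D\|\beta_{t_1}\|_{p,2t_1}\right).
\]
\end{prop}
\begin{proof}
Let $p=0$. For all but finitely many directions $\theta$, and every constant $a>0$, the segment $\{te^{i\theta}:at_1\le t<4r\}$ meets no line. Let $\sigma_j^*(\theta)$ be the limit of the value of $\sigma_j$ on it. For every choice of $t\in[t_1,r]$, the functions $\sigma_j(t\,\cdot)$ converge to this same $\sigma^*_j$ in $L^1_{loc}$ of the disc of radius $4\lim r/t$.

Expanding in the eigenfunctions of $-(\sigma_j^*\varphi')'=\mu^2\sigma_j^*\varphi$ on the circle, we see that every $\sigma^*_j$-pair in a disc centered at $0$ is a locally uniform limit of sums of homogeneous pairs. Their degrees $\mu\ge0$ form a countable set. Let $D>k$ be different from all the sums $\mu+\mu'$ of a degree for $\sigma_1^*$ and a degree for $\sigma_2^*$.

Let $S$ be the supremum in the statement, and suppose that the estimate fails for every constant $C$. Choose $t$ with $t^D\|\beta_t\|_{0,2t}\ge S/2$. Then $t/t_1\to\infty$, because $\|\beta_t\|_{0,2t}\le\|\beta_{t_1}\|_{0,2t_1}+\eta t_1^{-k}$. Dilate by $1/t$ and put $\hat\beta_\rho=t^DS^{-1}\beta_{\rho t}$. Then
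\[
\|\hat\beta_\rho\|_{0,2\rho}\le\rho^{-D},\qquad\|\hat\beta_1\|_{0,2}\ge\tfrac12,\qquad\|\hat\beta_\rho-\hat\beta_{\rho'}\|_{0,2\rho}\to0,
\]
the last for every constant $\rho'>0$ and $\rho'\le\rho\le r/t$.

Define $\hat\beta(U,V)=\lim\hat\beta_{1/4}(U_n,V_n)$, where $U_n\to U$ and $V_n\to V$ uniformly on $B_{1/2}$. By (C1), $\hat\beta$ does not vanish identically on the limit pairs in $B_2$. Hence $\hat\beta(U,V)\ne0$ for some homogeneous $U,V$, of degrees $\mu,\mu'$. By (C2) we may choose $U_n,V_n$ converging uniformly on $B_{2\rho}$, for any bounded $\rho\le r/t$.

If $r/t$ is bounded, the choice $\rho=r/t$ and $\eta/S\to0$ give $\hat\beta(U,V)=0$. Otherwise $|\hat\beta(U,V)|\le C\rho^{\mu+\mu'-D}$ for all constants $\rho>0$, and again $\hat\beta(U,V)=0$. This is a contradiction.
\end{proof}

\section{Proof of the main results}\label{section3}
The three theorems follow from one lower bound, Proposition \ref{visible}. We first define the objects to which it applies. We then prove it when no small scale is resolved (Lemma \ref{base}), and finally show how to remove the smallest scale (Lemmas \ref{transport} and \ref{step}).

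\subsection*{Local forms}
A \emph{configuration} consists of a family of lines, two conductivities $\sigma_1,\sigma_2$ that are constant on its cells, and a closed convex set $Q$ that is a union of closed cells. We require that
\begin{itemize}
\item the nonvertical lines have bounded slopes, and a vertical line of the family passes through every vertex;
\item the set $W$ of the vertices in $Q$ that stay bounded satisfies $\lim\diam W>0$.
\end{itemize}
The letters $O,O'$ denote bounded convex open sets, independent of $n$, that contain the limits of the points of $W$.

A bounded edge or cell is \emph{active} if its vertices are in $W$. The vertical lines divide the plane into \emph{slabs}. A bounded cell is a trapezoid, or a triangle, that spans a slab, and each of its sides is an edge. One of the lines through any given vertex meets the line of an edge $e$ at an angle bounded from below. Since the intersection is a vertex,
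\begin{equation}\label{whitney}
\dist(z,\mbox{vertices})\ge c\,\dist(z,\mbox{ends of }e),\qquad z\in e.
\end{equation}

We parametrize an active edge by a complex affine map $z_e(\tau)$, $0\le\tau\le1$, from left to right, or upwards if it is vertical. Let $\Delta(e)$ be the cell on the right of the oriented edge; for a nonvertical edge this is the cell below it. We write $U_e=U\circ z_e$.

An \emph{edge operator} $P$ is a real $2\times2$ matrix of differential operators in $\tau$ with polynomial coefficients, of bounded order and degree. The sum of the moduli of all its coefficients is $|P|$. Put $F=u+i\tilde u/\sigma_1(\Delta(e))$ and $G=v+i\tilde v/\sigma_2(\Delta(e))$. There are unique complex scalar operators $P^h$ and $P^r$ such that
\begin{equation}\label{split}
(PU_e)\cdot V_e=\re\left[(P^hF)\,G+(P^rF)\,\overline G\right].
\end{equation}
We call them the \emph{holomorphic} and the \emph{reflected} part of $P$.

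A \emph{level} is a sequence $s\in(0,1/2]$. At level $s$, a sequence $a$ is \emph{moderate} if $|a|\le s^{-M}$ for some constant $M$, and \emph{negligible} if $|a|\le s^M$ for every constant $M$. A non-negligible sequence has a moderate inverse. If $\lim s>0$, moderate means bounded and negligible means tending to zero. For operators and forms these words refer to their norms. All the following notions depend on the level.

An active edge is \emph{long} if its length is non-negligible. An active cell is \emph{fat} if its width and its longest vertical side are both non-negligible, and \emph{thin} if exactly one of them is. A thin cell has two long sides, whose corresponding ends are at negligible distance.

A \emph{stack} is a maximal sequence $e_1,\dots,e_k$ of long edges such that $e_j$ and $e_{j+1}$ are the long sides of a thin cell $\Delta(e_{j+1})$. Its \emph{base} is $e_1$. Since $Q$ is convex, consecutive nonvertical stacks in a slab are separated by one fat cell. Thus the base of each of them, except the lowest, is the top side of a fat cell.

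Points of $W$ at negligible distance form a \emph{cluster}. In each cluster we choose a point, its \emph{center}. Let $\cD$ be the finite set of distances from the points of $W$ to all vertices, edges and lines. Choose
\begin{itemize}
\item a non-negligible $r\le s$ such that $10r$ is less than all non-negligible elements of $\cD$;
\item a negligible $t_0>0$ such that $t_0^2$ bounds all negligible elements of $\cD$.
\end{itemize}
For $t_0\le t\le r$, let $e(t)$ be the part of the long edge $e$ outside the discs $B(p,t)$ about the centers. By \eqref{whitney}, $e$ meets only the two discs at its ends. The segments $e(t)$ and the circles $\der B(p,t)$ have distance at least $ct$ from all vertices, so Proposition \ref{extension} applies at their points. In particular $U_e$ extends holomorphically to the $ct$-neighborhood of the parameter interval of $e(t)$, and at the point $z\in e(t)$ we have $|\der_\tau^kU_e|\le C_kt^{-k}\|U\|_{B(z,t/2)}$.

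The traces on the edges of a stack are related explicitly. Let $\gamma_j^+=z_{e_j}^{-1}\circ z_{e_{j+1}}$, and let $\gamma_j^-$ be the affine map with the conjugate coefficients. Both differ from the identity by at most $t_0^{3/2}$ on bounded sets. Let $\pi_j^\pm$ be the complementary projections of $\CC^2$ onto the lines spanned by $(1,\mp i\sigma_1(\Delta))$, where $\Delta=\Delta(e_{j+1})$. The components of $U$ along these lines are $F_\Delta/2$ and $\overline{F_\Delta}/2$. Therefore, near $e_j(t)$,
\begin{equation}\label{transfer}
U_{e_{j+1}}=\pi_j^+\,U_{e_j}\circ\gamma_j^++\pi_j^-\,U_{e_j}\circ\gamma_j^-.
\end{equation}
The same holds for $V$, with $\sigma_2$ in place of $\sigma_1$.

\begin{defi}
A \emph{local form} $b$ at level $s$ consists of moderate operators $P_e$ on the long edges and of forms $\beta_{p,t}$ on $B(p,2t)$, for each center $p$ and $t_0\le t\le r$, such that
\begin{gather}
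(\beta_{p,t}-\beta_{p,t'})(U,V)=\sum_e\int_{e(t')\cap B(p,t)}(P_eU_e)\cdot V_e\,d\tau\qquad(t'\le t),\label{consistent}\\
\|\beta_{p,t}\|_{p,2t}\le t^{-D}\quad\mbox{for some constant }D.\label{growth}
\end{gather}
Its \emph{value} is
\begin{equation}\label{value}
b(U,V)=\sum_e\int_{e(t)}(P_eU_e)\cdot V_e\,d\tau+\sum_p\beta_{p,t}(U,V).
\end{equation}
\end{defi}
The value does not depend on $t$, and it is a form on every $O$. We regard $b$ as unchanged if $t_0$ is replaced by a larger negligible number, or if $r$ is changed by means of \eqref{consistent}. Since $t\le s$, moderate linear combinations of local forms are local forms.

For a stack $S$ we put $P_S=\sum_{e\in S}P_e$, and regard it as an operator on the base. We say that $b$ is \emph{negligible} if all the $P_S$ are negligible and $\|\beta_{p,t}\|_{p,2t}$ is negligible for every $p$ and every non-negligible $t\le r$.

\begin{lm}\label{move}
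If $b$ is negligible, so is $\|b\|_O$. Moreover, any moderate operators $P_e$ with negligible sums $P_S$ are the edge operators of a negligible local form.
\end{lm}
\begin{proof}
Let the $P_S$ be negligible. For the edges of one stack, the parameter intervals of $e(t)$ differ negligibly. By \eqref{transfer} and the bounds for derivatives, there are a negligible $\nu$ and a constant $k$ such that the edge sums in \eqref{consistent} and \eqref{value} have norm at most $\nu(t')^{-k}$ and $\nu t^{-k}$ respectively. For the first claim use a small non-negligible $t$. For the second, enlarge $t_0$ so that both $t_0$ and $\nu t_0^{-k}$ are negligible, put $\beta_{p,t_0}=0$, and define $\beta_{p,t}$ by \eqref{consistent}.
\end{proof}
Thus, up to negligible local forms, we can discard negligible edge operators and move the operators of a stack to its base.

Let $\Delta$ be an active cell, and let $A$ be a moderate holomorphic differential operator in $z$ with polynomial coefficients, of bounded order and degree. By Cauchy's theorem the integral of
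\[
\re\left[(AF_\Delta)\,G_\Delta\,dz\right]
\]
over the boundary of $\Delta\setminus\bigcup_pB(p,t)$ is zero. The integrals over the long sides define edge operators, and those over the arcs define forms $\beta_{p,t}$. Cauchy's theorem gives \eqref{consistent}, and Proposition \ref{extension} gives \eqref{growth}. We call this local form a \emph{cell form}. Its value is zero. It is negligible if $A$ is negligible or if $\Delta$ is not fat.

A local form is \emph{trivial} if it is a sum of cell forms and of a negligible local form. Two local forms are \emph{equivalent} if their difference is trivial. A local form is \emph{reduced} if $P_S^h$ is negligible whenever the base of $S$ is the top side of a fat cell.

\begin{lm}\label{reduce}
{\rm(i)} Every local form is equivalent to a reduced one.

{\rm(ii)} A reduced trivial local form is negligible.

{\rm(iii)} Suppose that, in some slab, the highest nonvertical stack with $P_S$ non-negligible has $P_S^r$ non-negligible. Then $b$ is not trivial.
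\end{lm}
\begin{proof}
On the top side of its cell, a cell form has no reflected part. Its holomorphic part is $A$, up to an affine change of variable and a factor, both moderate with moderate inverse. To prove (i), go through the fat cells of each slab from top to bottom, and subtract each time the cell form that cancels $P_S^h$ on the stack above.

Let now $b$ be a sum of cell forms with operators $A_\Delta$, over the fat cells, and of a negligible form. Only the fat cells just above and just below a nonvertical stack $S$ contribute to $P_S$. Suppose that the one above is absent or has $A_\Delta$ negligible. Then $P_S^r$ is negligible. If $P_S^h$ is negligible too, so is $A_\Delta$ for the cell below. Descending along the slab we obtain (ii) and (iii).
\end{proof}

We say that a local form $b$ is \emph{visible} if, for all $O\subset O'$, there are constants $M$ and $C$ such that
\begin{equation}\label{vis}
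\|b\|_{O'}\ge s^M,\qquad\|b\|_O\le C\|b\|_{O'}.
\end{equation}
By Lemma \ref{move}, this property is invariant under equivalence.

\begin{prop}\label{visible}
In every configuration and at every level, a nontrivial local form is visible.
\end{prop}

\subsection*{The nondegenerate level}
\begin{lm}\label{base}
Proposition \ref{visible} holds if $\lim s>0$.
\end{lm}
\begin{proof}
We may assume that $b$ is reduced and has operators only on the bases. Using \eqref{value} with a small constant $t$, we see that $\|b\|_O$ is bounded. So it suffices to show that, if $\|b\|_B\to0$ for a disc $B\supset O'$, then $b$ is negligible.

\emph{Passage to the limit.} Each line converges or escapes to infinity, and $\sigma_j\to\sigma_j^\infty$ in $L^1_{loc}$. The centers converge to distinct points, the stacks to segments, and the $P_S$ to edge operators. By \eqref{whitney} no vertex converges to an interior point of one of these segments. Two long edges with the same limit are in the same stack, since the cells between them lie in $Q$ and are thin. So the segments meet only at their ends, and near an interior point of a segment $\sigma_j^\infty$ is constant on each side.

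Let $\Sigma$ be the union of the limit centers and of the segments whose limit operator is not zero. For constant $t$, (C2) and \eqref{growth} define a limit $\beta^\infty_{p,t}$ on the pairs given near the closed limit disc of radius $2t$. By Proposition \ref{extension}, \eqref{consistent} passes to the limit. Hence \eqref{value}, with $t$ small, defines $b^\infty(U,V)$ for limit pairs given near $\Sigma$. It is continuous under uniform convergence near $\Sigma$.

By (C2), $b^\infty$ vanishes on the pairs in a disc $B'\Supset B$. Let $\widehat\Sigma$ be the union of $\Sigma$ and the bounded components of its complement. By Proposition \ref{runge}(i), $b^\infty$ vanishes on all pairs defined near $\widehat\Sigma$.

\emph{Singular solutions.} Take a segment of $\Sigma$ with operator $P$, and split $P$ as in \eqref{split}, using the limit conductivities on its right. We claim that $P^r=0$ if the points just on its left are outside $\widehat\Sigma$, and that $P=0$ if this is true on both sides.

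Put the segment on the real axis, with its left side above, and let $0$ be an interior point. Let $\sigma^\pm$ be the values of $\sigma_1^\infty$ above and below, and $\theta=(1+\sigma^-/\sigma^+)/2$. For $|a|=1$ and small $y>0$, the holomorphic functions
\[
\frac a{z-iy}\quad\mbox{below},\qquad\frac{\theta a}{z-iy}+\frac{(1-\theta)\overline a}{z+iy}\quad\mbox{above},
\]
define a pair $U^0$ near $0$, singular only at $iy$. Multiply $u^0$ by a fixed cutoff, and correct the error by a function in $H_0^1(B')$. The error is supported away from $0$ and is bounded uniformly in $y$. The resulting solution has no flux around $iy$. So we obtain a pair $U$ in $B'\setminus\{iy\}$ such that $U-U^0$ is a bounded pair near $0$ and $U$ is locally bounded away from $0$, uniformly in $y$. Construct $V$ for $\sigma_2^\infty$ in the same way, with $a=1$.

As $y\to0$, we have for a fixed small $\ell$
\[
0=b^\infty(U,V)=\re\int_{-\ell}^\ell\left[(P^hF)G+(P^rF)\overline G\right]dx+O(1).
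\]
Here $F-a/(z-iy)$ and $G-1/(z-iy)$ are holomorphic and uniformly bounded near $0$. A term with poles on only one side of the axis is $O(1)$, by deformation of the path. There remains
\[
\re\int_{-\ell}^\ell P^r\Big(\frac a{x-iy}\Big)\frac{dx}{x+iy}=\re\left[-2\pi i\,P^r\Big(\frac a{z-iy}\Big)\Big|_{z=-iy}\right]+O(1).
\]
If $P^r\ne0$, we choose the origin where its leading coefficient does not vanish. The last expression is then unbounded for suitable $a$. Hence $P^r=0$.

If both sides are outside $\widehat\Sigma$, we can also take $V$ singular at $-iy$, exchanging the roles of the two half planes. Then $G$ has a simple pole at $-iy$ with a fixed nonzero residue, and the same computation gives $P^h=0$. This proves the claim.

\emph{Conclusion.} The points above the highest segment of $\Sigma$ in an open limit slab are outside $\widehat\Sigma$, so this segment has $P^r=0$. Since $b$ is reduced and $P\ne0$, it does not come from the top side of a fat cell. So it comes from the lowest stack, and each open slab contains at most one segment of $\Sigma$.

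Consequently every point outside $\Sigma$ and outside finitely many vertical lines is joined to infinity by a vertical half line that misses $\Sigma$. Thus $\widehat\Sigma=\Sigma$, and by the claim all limit operators vanish. Now $\Sigma$ is finite, so each $\beta^\infty_{p,t}$ is zero.

Finally let $\lim t>0$, and choose a constant $t'<\lim t$. Then $\|\beta_{p,t}-\beta_{p,t'}\|_{p,2t}\to0$, and (C1) together with $\beta_{p,t'}^\infty=0$ gives $\|\beta_{p,t}\|_{p,2t}\to0$. So $b$ is negligible.
\end{proof}

\subsection*{Collapsing the smallest scale}
Let now $s\to0$. Call an element of $\cD$ \emph{small} if it is at most $s^c$ for some constant $c>0$. Let $s'$ be the minimum of $1/2$ and of the elements of $\cD$ that are not small. Every positive power of $s$ is negligible at level $s'$, and an element of $\cD$ is negligible at level $s'$ exactly when it is small.

We use the word \emph{coarse} for the notions at level $s'$. Without this word, all notions refer to level $s$. The coarse radii are $r'$ and $t_1=s^c$, where the constant $c\in(0,1/2)$ is such that $t_1^2$ bounds the small elements of $\cD$. We choose the coarse centers among the centers. For a coarse long edge, $e(t_1)$ is the part outside the discs of radius $t_1$ about the coarse centers.

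Let $e_1,\dots,e_k$ be a coarse stack, with moderate operators $P_1,\dots,P_k$. Iterating \eqref{transfer} at level $s'$ gives $U_{e_j}=\cT_jU_{e_1}$ and $V_{e_j}=\widetilde\cT_jV_{e_1}$. Each of $\cT_j$, $\widetilde\cT_j$ is a sum of maps $Y\mapsto\Pi\,Y\circ\gamma$, where $\Pi$ is a bounded matrix and
\[
\gamma=\gamma^\epsilon=\gamma_1^{\epsilon_1}\circ\dots\circ\gamma_{j-1}^{\epsilon_{j-1}},\qquad\epsilon_i\in\{+,-\}.
\]
The formal transpose of such a map is $Y\mapsto(\gamma')^{-1}\Pi^{\mathsf T}Y\circ\gamma^{-1}$. We put
\[
\cP=\sum_j\widetilde\cT_j^{\,\mathsf T}P_j\cT_j .
\]
Then $\cP Y(\tau)$ is a sum of boundedly many terms $a(\tau)Y^{(q)}(\gamma(\tau))$. The $a$ are moderate polynomial matrices, and $\gamma=\gamma^\epsilon\circ(\gamma^{\epsilon'})^{-1}$.

Let $\cP_l$ be the edge operator on $e_1$ obtained by replacing each $Y^{(q)}(\gamma(\tau))$ with its Taylor polynomial of degree $l$ about $\tau$. Here $l$ is a constant. The operator $\cP_l$ is moderate, and it is real because the terms occur in conjugate pairs. It agrees with $\cP$ on polynomials of degree at most $l$.

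\begin{lm}\label{transport}
{\rm(i)} For every constant $M$ and all large $l$,
\[
\sum_j\int_{e_j(t_1)}(P_jU_{e_j})\cdot V_{e_j}\,d\tau=\int_{e_1(t_1)}(\cP_lU_{e_1})\cdot V_{e_1}\,d\tau+(E_1+E_2+E_3)(U,V),
\]
where $E_1,E_2$ are moderate forms on the discs of radius $2t_1$ about the coarse centers at the two ends, and $\|E_3\|_O\le s^M$ for every $O$.

{\rm(ii)} Assume that each $P_j$ is zero or non-negligible, and that not all are zero. Assume also that $P_j=0$ if $\Delta(e_j)$ is thin at level $s$, and that $P_j^h=0$ for $j\ge2$. Then there is a constant $M_0$ such that $|\cP_l|\ge s^{M_0}$ for all large $l$. If also $P_1^h=0$, then $|\cP_l^r|\ge s^{M_0}$.
\end{lm}
\begin{proof}
(i) Insert the expressions for $U_{e_j}$ and $V_{e_j}$. In the term containing $V_{e_1}\circ\gamma^{\epsilon'}$, take $\gamma^{\epsilon'}(\tau)$ as the new variable and deform the path to the parameter interval of $e_1(t_1)$. All displacements are $O(t_1^{3/2})$, while the integrands are holomorphic in a $ct_1$-neighborhood. We obtain the integral of $(\cP U_{e_1})\cdot V_{e_1}$, and integrals over short segments at the two ends, which define $E_1$ and $E_2$. By Cauchy's estimates, replacing $\cP$ with $\cP_l$ causes an error of at most $C_ls^{-C}t_1^{(l+1)/2}$, where $C$ does not depend on $l$.

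(ii) Let $j$ be the largest index with $P_j\ne0$. If $j=1$, then $\cP_l=P_1$ and there is nothing to prove. Let $j\ge2$, and put
\[
\xi_i=\big(1,-\sqrt{-1}\,\sigma_1(\Delta(e_i))\big),\qquad\tilde\xi_i=\big(1,\sqrt{-1}\,\sigma_2(\Delta(e_i))\big).
\]
By \eqref{split}, an edge operator $P$ on $e_i$ satisfies $P(\varphi\xi_i)\cdot\tilde\xi_i=2P^r\varphi$ for scalar $\varphi$, with the bilinear product of $\CC^2$. So it is enough to find $\tau_0\in[0,1]$ and a moderate polynomial $\varphi$ of bounded degree such that
\begin{equation}\label{test}
\cP(\varphi\xi_1)(\tau_0)\cdot\tilde\xi_1\quad\mbox{is non-negligible.}
\end{equation}

If $\Delta(e_{i+1})$ is thin at level $s$, replacing $\gamma_i^\pm$ with the identity changes \eqref{test} negligibly, and the step \eqref{transfer} becomes the identity. We omit these indices $i$. The index $j-1$ is not omitted, since $P_j\ne0$.

For the remaining indices write $\gamma_i^+-\gamma_i^-=2\sqrt{-1}\,w_i$, with $w_i$ real and affine. The edge $e_{i+1}$ lies on the left of $e_i$, so $w_i\ge0$ on $[0,1]$. For $\tau_0\in[1/4,3/4]$ it follows that $|w_i'|\le4w_i(\tau_0)$. Moreover $w_i(\tau_0)$ is non-negligible, because $\Delta(e_{i+1})$ is fat at level $s$.

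Consider the term of \eqref{test} that comes from $P_j$ with all $\epsilon_i=+$ and all $\epsilon_i'=-$. Write $\gamma^+$ and $\gamma^-$ for these two compositions, and $\gamma_*=\gamma^+\circ(\gamma^-)^{-1}$. The projection $\pi_i^+$ maps any vector $(1,-\sqrt{-1}\,a)$ with $a>0$ to a multiple of $\xi_{i+1}$, with factor at least $1/2$. The same holds for the conjugate projections and the vectors $\tilde\xi_i$. So this term is a multiple, with factor bounded away from zero, of
\[
\left[P_j^r(\varphi\circ\gamma^+)\right]\big((\gamma^-)^{-1}(\tau_0)\big)=\sum_qa_q(\tau_0)\,\varphi^{(q)}(\gamma_*(\tau_0)).
\]
One of the polynomials $a_q$ is non-negligible. We fix $\tau_0\in[1/4,3/4]$ where its value is non-negligible.

We claim that every other term evaluates $\varphi$ at a non-negligible distance from $\gamma_*(\tau_0)$. The map $\gamma$ of such a term is obtained from $\gamma_*$ by changing at least one sign. This also covers the terms coming from $P_{j'}$ with $j'<j$, if we take $\epsilon_i=\epsilon_i'$ for $j'\le i<j$. We change the signs one at a time. All factors tend to the identity, and $w_i(\zeta)=(1+o(1))w_i(\tau_0)$ for complex $\zeta=\tau_0+o(1)$. Hence replacing $\gamma_i^+$ with $\gamma_i^-$, or $(\gamma_i^-)^{-1}$ with $(\gamma_i^+)^{-1}$, changes the value at $\tau_0$ by
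\[
-2\sqrt{-1}\,(1+o(1))\,w_i(\tau_0).
\]
These changes cannot cancel, and the claim follows.

Let $d$ bound the orders of the $P_i$. Take $\varphi=\psi\prod_\gamma(\tau-\gamma(\tau_0))^{d+1}$, where the product is over the other terms. By the claim there is a moderate polynomial $\psi$ of degree at most $d$ that gives $\varphi$ any prescribed bounded $d$-jet at $\gamma_*(\tau_0)$. All the other terms vanish, and a suitable jet gives \eqref{test}.
\end{proof}

\begin{lm}\label{step}
Assume that Proposition \ref{visible} holds for all configurations in which $W$ has fewer points. Let $b$ be a nontrivial local form at a level $s\to0$. Then there are a non-negligible $\eta>0$ and a nontrivial local form $b'$ at level $s'$ such that
\[
\|b-\eta b'\|_O\le s\eta\quad\mbox{for every }O.
\]
\end{lm}
\begin{proof}
\emph{Step 1: preparation.} Replacing $b$ with an equivalent local form changes its value negligibly. We can then assume that
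\begin{itemize}
\item[(a)] each $P_e$ is zero or non-negligible, and it is zero unless $e$ is the base of a stack;
\item[(b)] $P_e^h=0$ if $e$ is coarse long and either $\Delta(e)$ is coarse thin or $e$ is the top side of a coarse fat cell.
\end{itemize}
To achieve this, go through the nonvertical edges in (b) from top to bottom, and then through the vertical ones from left to right. At each edge, first move all operators to the bases of their stacks by Lemma \ref{move}, and then cancel $P_e^h$ with a cell form of $\Delta(e)$. This affects only edges that come later or are not in (b). At the end, move the operators to the bases once more and discard the negligible ones.

\emph{Step 2: the coarse representation.} In \eqref{value} with $t=r$, keep the integrals over $e(t_1)$ for the coarse long edges. The other terms are moderate forms on the discs $B(p,2t_1)$ about the coarse centers.

Fix a constant $M$. Go through the nonvertical coarse stacks of each slab from top to bottom, and apply Lemma \ref{transport}(i) with $l$ large. If the base is the top side of a coarse fat cell, then remove the holomorphic part of the resulting operator by Cauchy's theorem, in this cell minus the discs $B(p,t_1)$. This adds moderate operators on the other coarse long sides of the cell, and moderate forms on the discs $B(p,2t_1)$. Finally apply Lemma \ref{transport}(i) to the vertical coarse stacks. We obtain
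\begin{equation}\label{coarse}
b(U,V)=\sum_e\int_{e(t_1)}(P'_eU_e)\cdot V_e\,d\tau+\sum_p\beta'_{p,t_1}(U,V)+E(U,V).
\end{equation}
The sums are over the coarse bases and the coarse centers, and $\|E\|_O\le Cs^M$. The $P_e'$ and $\beta'_{p,t_1}$ are moderate, and $(P'_e)^h=0$ on the top sides of coarse fat cells.

Define $\beta'_{p,t}$ for $t_1\le t\le r'$ by \eqref{consistent}, with the operators $P_e'$. Let $\eta$ be the largest of the numbers $|P'_e|$ and $\|\beta'_{p,r'}\|_{p,2r'}$. In the next two steps we prove that
\begin{equation}\label{lower}
\eta\ge s^{M_0},\quad\mbox{with a constant $M_0$ independent of }M.
\end{equation}

\emph{Step 3: the case in which $P_e\ne0$ for some coarse long edge.} Suppose that a nonzero operator occurs in a coarse stack whose base is the top side of a coarse fat cell. Take the highest such stack in its slab. Nothing is added to it in Step 2, and removing the holomorphic part does not change the reflected part. By (a), (b) and Lemma \ref{transport}(ii) we get \eqref{lower}. If there is no such stack, nothing is added to any coarse stack, and Lemma \ref{transport}(ii) gives \eqref{lower} again.

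\emph{Step 4: the case in which $P_e=0$ for all coarse long edges.} Now $b=\sum_Zb_Z$, where $Z$ runs over the coarse clusters and the local form $b_Z$ collects the edges and the centers in $Z$. If $p$ is the center of $Z$, then $\beta'_{p,t}$ is the value of $b_Z$ for every $t$. Some $b_Z$ is nontrivial. By Corollary \ref{outward}, \eqref{lower} follows if we find a non-negligible $\rho\le r'$ such that
\begin{equation}\label{doubling}
\|b_Z\|_{p,2\rho}\mbox{ is non-negligible},\qquad\|b_Z\|_{p,\rho}\le C\|b_Z\|_{p,2\rho}.
\end{equation}

Suppose first that $Z$ is a single cluster at level $s$. Then $b_Z$ has no edge terms. The function $g(t)=\|b_Z\|_{p,2t}$ is nonincreasing and $g(t)\le t^{-D}$. Also $g(t_2)$ is non-negligible for some non-negligible $t_2\le r$. If $g(t/2)>2^{D+1}g(t)$ for $t=t_2,t_2/2,\dots,2^{1-j}t_2$, then $2^j\le t_2^{-D}/g(t_2)$, which is moderate. So this inequality fails for some non-negligible $t\le t_2$, and $\rho=t$ satisfies \eqref{doubling}.

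Otherwise $\diam Z$ is non-negligible. Translate $p$ to the origin and dilate by $1/\diam Z$. This gives a configuration whose set $W$ is the image of $Z$, since the other vertices in $Q$ go to infinity. It has fewer points, because $\diam Z\to0$ and $\lim\diam W>0$. The dilation factor is moderate, so the dilation and its inverse preserve local forms, cell forms and negligibility. Thus $b_Z$ becomes a nontrivial local form at level $s$, which is visible by hypothesis. With $O=B_2$ and $O'=B_4$, \eqref{vis} gives \eqref{doubling} for $\rho=2\diam Z$.

\emph{Step 5: conclusion.} Fix $M=M_0+2$, so that $\|E\|_O\le s\eta$. The lines that meet $B(p,4r')$ pass within $t_1^2$ of the coarse center $p$. By the definition of $\eta$ and the bounds for derivatives, the forms $\beta'_{p,t}$ satisfy the hypotheses of Proposition \ref{conic}. Since $t_1=s^c$ and $\beta'_{p,t_1}$ is moderate, \eqref{lower} gives $t_1^D\|\beta'_{p,t_1}\|_{p,2t_1}\le\eta$ for $D$ large. Therefore, for a suitable constant $D$,
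\[
\|\beta'_{p,t}\|_{p,2t}\le C\eta\,t^{-D},\qquad t_1\le t\le r'.
\]
So $P'_e/\eta$ and $\beta'_{p,t}/\eta$ define a local form $b'$ at level $s'$. It is reduced, and it is not negligible, by the definition of $\eta$. By Lemma \ref{reduce}(ii) it is nontrivial, and \eqref{coarse} gives the estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{visible}]
We use induction on the number of points of $W$. For a given configuration consider the levels $s,s',s'',\dots$, as long as they tend to zero. Each is negligible with respect to the next. After the first, those that tend to zero are distinct elements of the finite set $\cD$. So after finitely many steps we reach a level with positive limit, where Lemma \ref{base} applies.

We return through the levels by Lemma \ref{step}. If $b'$ is visible at level $s'$, then $s=o(\|b'\|_{O'})$. Hence the norms of $b$ and $\eta b'$ are comparable on both $O$ and $O'$, and $b$ is visible at level $s$.
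\end{proof}

\subsection*{Proof of Theorems \ref{MainResult} and \ref{finite}}
Consider a sequence of couples $\sigma_1\ne\sigma_2$ in $\cS_N$, extended by $1$ outside $\om$, and put
\[
\delta=\|\sigma_1-\sigma_2\|_{L^1(\om)},\qquad\varepsilon=\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_*,\qquad s=\min\{\delta,1/2\}.
\]
Fix a closed convex polygon $Q$, with $\om\subset Q$ for Theorem \ref{MainResult} and $K\subset Q\subset\om$ for Theorem \ref{finite}. Take the lines containing the sides of $Q$ and of the $2N$ triangles. Rotate the axes so that the vertical direction is not one of their limit directions, and add a vertical line through each vertex. We obtain a configuration. Let
\[
b(U,V)=\int_Q(\sigma_1-\sigma_2)\nabla u\cdot\nabla v,\qquad\kappa=1-\sigma_2/\sigma_1.
\]

In each cell, with the discs $B(p,t)$ removed, the integral of $\sigma_1\nabla u\cdot\nabla v$ equals the boundary integral of $v\,d\tilde u$. So $b$ is the value of a local form at level $s$, with
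\begin{equation}\label{jump}
(P_eU_e)\cdot V_e=[\kappa]_e\,v\,\der_\tau\tilde u ,
\end{equation}
where $[\kappa]_e$ is the value on the left minus the value on the right. The form $\beta_{p,t}$ consists of the integral over $B(p,t)$ and of the integrals over the arcs. It is bounded, by Caccioppoli's inequality and Proposition \ref{extension}.

The operator $P_S$ is given by \eqref{jump} with the total jump $[\kappa]_S$ across the stack. Thus $P_S^r=-\frac i2\sigma_1[\kappa]_S\der_\tau$, with $\sigma_1$ evaluated on the right of the base. The active cells that are not fat have negligible area, and $\delta\ge s$. So $\kappa$ is non-negligible on some fat cell. Since $\kappa=0$ outside $Q$, some stack in the slab of this cell has $[\kappa]_S$ non-negligible. By Lemma \ref{reduce}(iii) $b$ is nontrivial, and by Proposition \ref{visible} it is visible.

If Theorem \ref{MainResult} were false, then, since $\delta$ is bounded on $\cS_N$, we could choose the sequence with $\varepsilon<s^n$. Let $O'\supset Q$. By \eqref{aless} and Caccioppoli's inequality, $\|b\|_{O'}\le C\varepsilon$. This is negligible, which contradicts \eqref{vis}.

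If Theorem \ref{finite} were false, we could choose the sequence so that
\begin{equation}\label{absurd}
\max_{i,j\le n}|\langle(\Lambda_{\sigma_1}-\Lambda_{\sigma_2})f_i,f_j\rangle|<\varepsilon/n.
\end{equation}
Let $Q\subset O\Subset O'\Subset\om$. By \eqref{aless} and interior estimates, $\varepsilon\le C\|b\|_O$. By \eqref{vis} there are pairs $U,V$ of norm one in $O'$ with $b(U,V)\ge c\|b\|_O$. By (C1) they converge, uniformly on $O$, to pairs for the limit conductivities.

We use the Runge property with boundary data supported in $\Gamma$ \cite{L}, \cite{KV}: every solution in $O'$ is a limit in $H^1_{loc}(O')$ of solutions in $\om$ with such data. It holds for the limit conductivities by unique continuation, since the complement in $\om$ of a compact convex subset is connected. So there are finite linear combinations $f,g$ of the $f_i$, independent of $n$, whose solutions give pairs within $c/10$ of the two limit pairs on $O$. The solutions with the same data for $\sigma_1$ and $\sigma_2$ converge to these solutions. Hence
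\[
|\langle(\Lambda_{\sigma_1}-\Lambda_{\sigma_2})f,g\rangle|\ge\tfrac c2\|b\|_O\ge c'\varepsilon,
\]
which contradicts \eqref{absurd}. \qed

\subsection*{Proof of Theorem \ref{lipschitz}}
If the theorem is false, there are sequences $h$ and $\sigma_1,\sigma_2\in\cS_N(h)$ with $\varepsilon<h^n\delta$. We work at level $s=h$. By Theorem \ref{MainResult}, $\delta$ is negligible. We extend both conductivities by $\lambda/2$ outside $\om$, so that the jump across every side of either mesh is non-negligible.

\emph{The two meshes are close.} The heights of the triangles and the sines of their angles are at least $ch$. The piecewise affine nodal functions are $C/h$-Lipschitz on $\overline\om$. So distinct nodes of a mesh have distance at least $ch$, and a point of a side at distance $a$ from its ends has distance at least $cah$ from the other sides.

The two skeletons are at negligible Hausdorff distance. Otherwise there would be a disc of non-negligible radius on which one conductivity is constant, while the other takes two values on two half discs, and $\delta$ would not be negligible. It follows that each triangle of one mesh, with a negligible neighborhood of its boundary removed, lies in a triangle of the other. Thus the triangles and the nodes of the two meshes correspond bijectively, and corresponding nodes and values differ negligibly. Let $d$ be the largest of these differences. Then $d$ is negligible and $0<\delta\le Cd$.

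\emph{Linearization.} Let $\Phi$ be the field that is affine on the triangles of the first mesh and equals the displacement at the nodes. Extend it to a field with compact support in the interior of a fixed square $Q\supset\overline\om$, so that $|\Phi|\le Cd$ and $|D\Phi|\le Cd/h$. Put $\dot\sigma=\sigma_2\circ(I+\Phi)-\sigma_1$. The pullback of $\sigma_2$ by $I+\Phi$ is the matrix $\sigma_1I+\dot A+O(d^2/h^2)$, where
\[
\dot A=\dot\sigma I+\sigma_1\left((\dive\Phi)I-D\Phi-D\Phi^{\mathsf T}\right).
\]
For two $\sigma_1$-pairs let $b(U,V)=d^{-1}\int_Q\dot A\nabla u\cdot\nabla v$.

Take discs $Q\subset B\Subset B'$. The pullback does not change the Dirichlet to Neumann map on $B$. By \eqref{aless}, the maps of $\sigma_1$ and $\sigma_2$ on $B$ differ by at most $C\varepsilon$. The energy estimate therefore gives
\begin{equation}\label{linear}
d\,\|b\|_{B'}\le C\varepsilon+Cd^2/h^2 .
\end{equation}

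\emph{The derivative is a nontrivial local form.} Construct a configuration as in the previous proof from $Q$ and the first mesh, with both conductivities equal to $\sigma_1$. The term with $\dot\sigma$ is treated as before, with $\kappa=\dot\sigma/(d\sigma_1)$. In each cell, the other term of $\dot A\nabla u\cdot\nabla v$ is the divergence of
\[
\sigma_1\left[(\nabla u\cdot\nabla v)\Phi-(\Phi\cdot\nabla u)\nabla v-(\Phi\cdot\nabla v)\nabla u\right].
\]
We apply the divergence theorem outside the discs $B(p,t)$. By the transmission conditions, a long edge contributes the density found in \cite{BFV1}, namely
\[
a(\tau)\Big(\der_\tau u\,\der_\tau v+\frac{\der_\tau\tilde u\,\der_\tau\tilde v}{\sigma^+\sigma^-}\Big),\qquad a=\frac{(\sigma^+-\sigma^-)\,\Phi\cdot\mathbf n}{d\,|e|}.
\]
Here $\sigma^+$ and $\sigma^-$ are the values of $\sigma_1$ on the left and on the right of $e$, and $\mathbf n$ is the unit normal pointing to the right. The function $a$ is affine and moderate. We integrate by parts on $e(t)$ and include the end terms in $\beta_{p,t}$, whose norm is then at most a moderate multiple of $1/t$. So $b$ is the value of a local form.

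Only edges lying on sides of the mesh carry nonzero operators, and a stack contains at most one of them. For such a stack
\[
P_S^r=-\tfrac12\left(1+\sigma^-/\sigma^+\right)\der_\tau\,a\,\der_\tau-\tfrac i2\sigma^-[\kappa]_S\,\der_\tau .
\]
If $P_S^r$ is negligible, so are $a$, $[\kappa]_S$ and $P_S$.

Suppose that $b$ is trivial. By Lemma \ref{reduce}(iii), $a$ and $[\kappa]_S$ are negligible for all nonvertical stacks. Every side of the mesh is nonvertical and contains a long edge. So $\Phi\cdot\mathbf n/d$ and the jump of $\kappa$ are negligible on every side. At each node two sides meet at an angle with non-negligible sine, and $\kappa=0$ outside $\om$. Hence $\Phi/d$ at the nodes and $\dot\sigma/d$ are negligible, against the definition of $d$.

By Proposition \ref{visible}, $\|b\|_{B'}\ge h^M$ for some constant $M$. Since $d$ is negligible, \eqref{linear} gives $\varepsilon\ge ch^Md\ge c'h^M\delta$. This contradicts $\varepsilon<h^n\delta$. \qed

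\section{An application to shape optimization}\label{section4}
The methods of \cite{BFV1} and \cite{BMPS} reconstruct a polygonal conductivity by moving vertices so as to decrease a least squares functional. Our results bound the reconstruction error in terms of such a functional, even if the mesh degenerates during the process or has more triangles than necessary.

Let $K$, $(f_i)$ and $m$ be as in Theorem \ref{finite}, and let $\cS_N^K$ be the set of $\sigma\in\cS_N$ whose triangles lie in $K$. Let the true conductivity $\sigma^\dagger$ be any measurable function that satisfies \eqref{ellipticity} and equals $1$ outside $K$. Denote by $\theta$ its distance from $\cS_N^K$ in $L^1(\om)$. Given data $y_{ij}$ with $|y_{ij}-\langle\Lambda_{\sigma^\dagger}f_i,f_j\rangle|\le\varepsilon$, consider
\[
\mathcal J(\sigma)=\frac12\sum_{i,j=1}^m\left(\langle\Lambda_\sigma f_i,f_j\rangle-y_{ij}\right)^2 .
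\]

\begin{prop}
There are $\mu=\mu(\lambda)\in(0,1)$ and $C$, depending only on $\om$, $N$, $\lambda$, $K$ and $(f_i)$, such that for every $\sigma\in\cS_N^K$
\[
\|\sigma-\sigma^\dagger\|_{L^1(\om)}\le C\left(\mathcal J(\sigma)^{1/2}+\varepsilon+\theta^\mu\right)^\alpha .
\]
\end{prop}
\begin{proof}
By Meyers' theorem \cite{Me}, there is $q=q(\lambda)>2$ such that solutions of \eqref{conductivity} satisfy $\|\nabla u\|_{L^q(K)}\le C\|f\|_{H^{1/2}(\der\om)}$. Let $\mu=1-2/q$. For $\sigma'\in\cS_N^K$, \eqref{aless} and H\"older's inequality give $\|\Lambda_{\sigma'}-\Lambda_{\sigma^\dagger}\|_*\le C\|\sigma'-\sigma^\dagger\|_{L^1}^\mu$. Hence
\[
\max_{i,j\le m}|\langle(\Lambda_\sigma-\Lambda_{\sigma'})f_i,f_j\rangle|\le\sqrt{2\mathcal J(\sigma)}+\varepsilon+C\|\sigma'-\sigma^\dagger\|_{L^1}^\mu .
\]
Apply Theorems \ref{finite} and \ref{MainResult} to $\sigma$ and $\sigma'$, use the triangle inequality, and let $\|\sigma'-\sigma^\dagger\|_{L^1}$ tend to $\theta$.
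\end{proof}

In particular, let $\sigma^\dagger\in\cS_N^K$. Then $\mathcal J(\sigma^\dagger)\le m^2\varepsilon^2/2$, and every $\sigma\in\cS_N^K$ with $\mathcal J(\sigma)\le m^2\varepsilon^2/2$ is within $C\varepsilon^\alpha$ of $\sigma^\dagger$. With exact data every minimizing sequence converges to $\sigma^\dagger$ in $L^1(\om)$. No penalty term and no constraint on the quality of the mesh is needed for these conclusions. They do not exclude local minima of $\mathcal J$.

\end{document}
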